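\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}
\newcommand{\GY}{\mathcal{GY}^p}
\newcommand{\JY}{\mathcal{JY}^{p,-q}}

\title[Generation of nondegenerate gradient Young measures]{Nondegenerate gradient Young measures and the membrane limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

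\begin{document}

\begin{abstract}
Nair, Padilla-Garza and Picchi Scardaoni recently showed that a gradient Young measure on $3\times2$ matrices which integrates a negative power of the area Jacobian is generated by piecewise affine maps along which that power is equiintegrable. From this they derived a membrane $\Gamma$-limit for orientation-preserving elasticity. Their arguments use Brehm's extension theorem, the Gromov--Eliashberg theorem and a desingularization result of Conti and Dolzmann. We give a short proof that needs none of these. Where the Jacobian is small we add a steep sawtooth to two components of the map, and a generic linear perturbation takes care of the boundary layer. An explicit periodic corrugation plays the same role for smooth maps, and this yields the $\Gamma$-limit as well.
\end{abstract}

\maketitle

\section{Introduction}
Le Dret and Raoult~\cite{LDR} obtained nonlinear membrane theory as a $\Gamma$-limit of three-dimensional elasticity for finite-valued stored energies. Energies that blow up as $\det\nabla\bm f\to0^+$ were treated by Ben Belgacem~\cite{BB} and by Anza Hafsa and Mandallena~\cite{AHM08}, and incompressible materials by Conti and Dolzmann~\cite{CD}. In all these works the limiting density is a quasiconvex envelope, which is finite even on degenerate matrices. Freddi and Paroni~\cite{FP} showed, for finite-valued energies, that the unrelaxed density survives if the limit is taken among Young measures.

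Nair, Padilla-Garza and Picchi Scardaoni~\cite{NPS} have recently combined the Young measure formulation with the determinant constraint. Their limit is finite on those gradient Young measures that integrate $\Phi(\bm F)=|\bm F|^p+J(\bm F)^{-q}$, where $J$ is the area Jacobian. Their central result, Theorem~\ref{thm:gym} below, produces for each such measure a piecewise affine generating sequence along which $\Phi$ is equiintegrable. To prove it, they approximate by immersions using the theorem of Gromov and Eliashberg~\cite{GE}, and interpolate on a mesh. On each triangle where $J$ is small they then insert an origami map, obtained from Brehm's theorem~\cite{Br} after designing suitable zigzag boundary data, and join it to the original map across a triangulated collar. A further result from~\cite{CD} is used to make the sequence smooth.

In this note we prove the same theorem in about a page (Sections~\ref{sec:folds} and~\ref{sec:pa}). We keep the outer scheme of~\cite{NPS}, which is to truncate $J^{-q}$ and repair the triangles where the truncation is active. The repair itself rests on two observations. First, nothing has to be isometric. We can afford gradients of size $C(1+|\bm F|)$ on a triangle with gradient $\bm F$, and a sawtooth of that slope in each of two components overwhelms $\bm F$. Second, the collar needs no design. If the sawtooth is cut off by taking its minimum with the distance to the boundary, the resulting gradients lie in a finite set that does not depend on the width of the collar. One small linear perturbation gives all of them rank two, and the width can be sent to zero afterwards. In particular, the initial map need not be an immersion.

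The closest precedent for this repair is due to Anza Hafsa and Mandallena~\cite{AHM06}; see also~\cite[\S2.8]{AHM11}. They show that any $3\times2$ matrix $\bm F$ can be replaced by a nondegenerate microstructure at cost $C(1+|\bm F|^p)$, using two successive pyramid perturbations and Vitali coverings. Such coverings generally have countably many pieces, whereas Theorem~\ref{thm:gym} asks for a finite triangulation. Sawtooth laminates, distance cutoffs and general position are of course classical devices. Young measures under the more rigid constraints of positive determinant or injectivity are studied in~\cite{KRW,BK}.

For the membrane limit one needs smooth generating maps. We obtain them by the same scheme, with the sawtooth replaced by an explicit immersed torus. The torus is built from Kuiper's corrugation~\cite{Ku}, in the form used by Conti, De Lellis and Sz\'ekelyhidi~\cite{CDS} and by Theilli\`ere~\cite{Th}, who also applies it to remove singular points of surfaces. The way we modulate it is borrowed from convex integration~\cite{Gr,Th}, but no theorem of that theory is invoked.

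Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim} lists the textbook facts on Young measures that we use. The generation results are proved in Section~\ref{sec:generation} and the $\Gamma$-convergence theorem in Section~\ref{sec:gamma}.

\section{Main results}\label{sec:main}
The three results of this section are due to~\cite{NPS}; our contribution is their proof. Throughout, $\Omega\subset\RR^2$ is a bounded Lipschitz domain and $1<p<\infty$.

\subsection{Nondegenerate Young measures}
Let $U$ be a bounded Lipschitz domain and $V$ a space of matrices. We write $L^\infty_w(U,\mathcal M(V))$ for the essentially bounded, weakly* measurable families $\mu=(\mu_x)_{x\in U}$ of finite positive measures on $V$. Convergence $\mu^k\weakstar\mu$ means that
\[
\int_U g(x)\pair{\mu^k_x,\phi}\dif x\to\int_U g(x)\pair{\mu_x,\phi}\dif x\qquad\text{for all }g\in L^1(U),\ \phi\in C_c(V).
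\]
A \emph{Young measure} is such a family consisting of probability measures, and $[\mu_x]$ denotes its barycenter. A sequence $\{\bm F^k\}$ \emph{generates} $\mu$ if $\delta_{\bm F^k(\cdot)}\weakstar\mu$. The class $\GY$ consists of the Young measures generated by the gradients of a weakly convergent sequence in $W^{1,p}$.

\subsection*{Notation}
As in~\cite{NPS}, boldface is used for objects with values in the deformed configuration. Matrices carry the Frobenius norm. The standard bases of $\RR^2$ and $\RR^3$ are $\{e_i\}$ and $\{\bm e_i\}$, and $\bm E:=(\bm e_1|\bm e_2)\in\RR^{3\times2}$. A map is \emph{piecewise affine} if it is continuous on a polygon containing $\bar\Omega$ in its interior and affine on each triangle of a finite triangulation of that polygon. Restricting to $\Omega$ cuts the triangles that meet $\partial\Omega$, as it does in~\cite{NPS}.

\begin{definition}
For $0<q<\infty$ and $\bm F\in\RR^{3\times2}$, let
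\[
J(\bm F):=\sqrt{\det\bm F^T\bm F},\qquad \Phi(\bm F):=|\bm F|^p+J(\bm F)^{-q}\in(0,+\infty].
\]
A measure $\nu\in\GY(\Omega,\RR^{3\times2})$ is \emph{nondegenerate}, written $\nu\in\JY$, if $\int_\Omega\pair{\nu_x,\Phi}\dif x<+\infty$.
\end{definition}

\begin{theorem}\label{thm:gym}
For every $\nu\in\JY$ there are piecewise affine maps $\bm u^k:\Omega\to\RR^3$ whose gradients generate $\nu$, such that $\{\Phi(\nabla\bm u^k)\}$ is bounded in $L^1(\Omega)$ and equiintegrable, and
\[
\lim_{k\to\infty}\int_\Omega\Phi(\nabla\bm u^k)\dif x=\int_\Omega\pair{\nu_x,\Phi}\dif x.
\]
\end{theorem}

\begin{proposition}\label{prop:smooth}
The conclusions of Theorem~\ref{thm:gym} also hold for a sequence $\{\bm u^k\}\subset C^\infty(\bar\Omega,\RR^3)$ with $J(\nabla\bm u^k)>0$ on $\bar\Omega$. In particular, $\{|\nabla\bm u^k|^p\}$ is equiintegrable.
\end{proposition}

\subsection{A Young-measure approach to membrane theory}
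Let $\Omega_1:=\Omega\times(-\frac12,\frac12)$, with points $x=(x',x_3)$, and let $\nabla_\e:=(\partial_1|\partial_2|\e^{-1}\partial_3)$. The stored energy is a Carath\'eodory function $W:\Omega\times\RR^{3\times3}\to[0,+\infty]$. We assume that $W(x',\bm F)=+\infty$ when $\det\bm F\le0$, and that for some $s>1$ and $c,C>0$,
\begin{equation}\label{eq:H}
c\bigl(|\bm F|^p+(\det\bm F)^{-s}\bigr)-C\le W(x',\bm F)\le C\bigl(|\bm F|^p+(\det\bm F)^{-s}+1\bigr)\quad\text{when }\det\bm F>0.\tag{H}
\end{equation}
Frame indifference will not be needed. Set
\[
q:=\frac{ps}{p+s},\qquad W_0(x',\bar{\bm F}):=\inf_{\bm z\in\RR^3}W(x',(\bar{\bm F}|\bm z))\quad\text{for }\bar{\bm F}\in\RR^{3\times2}.
\]

\begin{definition}
For $\mu\in L^\infty_w(\Omega_1,\mathcal M(\RR^{3\times3}))$ and $\nu\in L^\infty_w(\Omega,\mathcal M(\RR^{3\times2}))$, let
\begin{align*}
\mathcal E_\e[\mu]&:=\int_{\Omega_1}W(x',\nabla_\e\bm f)\dif x&&\text{if }\mu=\delta_{\nabla_\e\bm f},\ \bm f\in W^{1,p}(\Omega_1,\RR^3),\ \det\nabla_\e\bm f>0\text{ a.e.},\\
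\mathcal E_0[\nu]&:=\int_\Omega\pair{\nu_{x'},W_0(x',\cdot)}\dif x'&&\text{if }\nu\in\JY,
\end{align*}
and let both functionals be $+\infty$ otherwise. With $\mathsf P(\bar{\bm F}|\bm z):=\bar{\bm F}$, the \emph{average-projection} $\mathsf R\mu$ is defined by
\[
\pair{(\mathsf R\mu)_{x'},\phi}:=\int_{-1/2}^{1/2}\pair{\mu_{(x',x_3)},\phi\circ\mathsf P}\dif x_3.
\]
\end{definition}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gc}
Let $\e_n\to0^+$.
\begin{enumerate}[(i)]
\item (Compactness) If $\sup_n\mathcal E_{\e_n}[\mu_n]<+\infty$, then a subsequence of $\{\mu_n\}$ converges weakly* to some $\mu$ with $\mathsf R\mu\in\JY$.
\item (Liminf inequality) If $\mathsf R\mu_n\weakstar\nu$, then $\liminf_n\mathcal E_{\e_n}[\mu_n]\ge\mathcal E_0[\nu]$.
\item (Recovery sequence) For every $\nu\in L^\infty_w(\Omega,\mathcal M(\RR^{3\times2}))$ there are $\mu_n$ with $\mathsf R\mu_n\weakstar\nu$ and $\limsup_n\mathcal E_{\e_n}[\mu_n]\le\mathcal E_0[\nu]$.
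\end{enumerate}
\end{theorem}

\section{Preliminary results on Young measures}\label{sec:prelim}
None of the facts in this section involves a constraint on the Jacobian. For the first, see~\cite[Chapter~4]{Ri}; the value $+\infty$ in (iii) is handled by truncating $g$.

\begin{theorem}\label{thm:fund}
Every bounded sequence in $L^p(U,V)$ has a subsequence that generates a Young measure. If $\{\bm F^k\}$ is bounded in $L^p(U,V)$ and generates $\mu$, then:
\begin{enumerate}[(i)]
\item $\bm F^k\rightharpoonup[\mu]$ in $L^p$;
\item any $\{\bm G^k\}$ with $\bm G^k-\bm F^k\to0$ in measure also generates $\mu$;
\item for every Carath\'eodory function $g:U\times V\to[0,+\infty]$,
\[
\liminf_{k\to\infty}\int_Ug(x,\bm F^k)\dif x\ge\int_U\pair{\mu_x,g(x,\cdot)}\dif x,
\]
and the integrals converge to the right-hand side if $\{g(\cdot,\bm F^k)\}$ is equiintegrable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:start}
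Every $\nu\in\GY(\Omega,\RR^{3\times2})$ is generated by the gradients of piecewise affine maps $\bm v^k$ with $\{|\nabla\bm v^k|^p\}$ equiintegrable.
\end{lemma}
\begin{proof}
By the decomposition lemma~\cite[Lemma~1.2]{FMP}, $\nu$ is generated by the gradients of a bounded sequence in $W^{1,p}$ whose $p$-th powers are equiintegrable. Replace the $k$-th map by a piecewise affine map at $W^{1,p}$-distance less than $1/k$.
\end{proof}

The following characterization (\cite{KP}, see also~\cite[Chapter~7]{Ri}) is used only in Section~\ref{sec:compactness}.

\begin{theorem}[Kinderlehrer--Pedregal]\label{thm:KP}
A Young measure $\mu$ on $U$ belongs to $\GY$ if and only if $\int_U\pair{\mu_x,|\cdot|^p}\dif x<+\infty$, its barycenter is the gradient of a $W^{1,p}$ map, and for a.e.\ $x$ one has $\pair{\mu_x,g}\ge g([\mu_x])$ for all quasiconvex $g$ with $|g|\le C_g(1+|\cdot|^p)$.
\end{theorem}

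\section{Proof of Theorem~\ref{thm:gym} and Proposition~\ref{prop:smooth}}\label{sec:generation}

\subsection{Sawtooth replacement}\label{sec:folds}

\begin{lemma}\label{lem:replace}
Let $\bm v$ be piecewise affine, with gradient $\bm F_T$ on the triangle $T$. Suppose that some of the triangles, including all those with $J(\bm F_T)=0$, are declared \emph{bad}, and let $B$ be the part of $\Omega$ that they cover. Then for every $\delta>0$ there is a piecewise affine map $\bm u$ such that
\begin{gather}
\bigl|\{x\in\Omega\setminus B:|\nabla\bm u-\nabla\bm v|>\delta\}\bigr|\le\delta,\label{eq:close}\\
\int_\Omega\Phi(\nabla\bm u)\dif x\le\int_{\Omega\setminus B}\Phi(\nabla\bm v)\dif x+C\int_B(1+|\nabla\bm v|^p)\dif x+\delta,\label{eq:energy}
\end{gather}
where $C$ depends only on $p$.
\end{lemma}
\begin{proof}
For $h>0$, define on each bad triangle $T$
\[
\psi_i(x):=\min\{\dist(x,\partial T),\dist(x_i,h\ZZ)\}\quad(i=1,2),\qquad \bm w_h:=\bm v+(2+|\bm F_T|)(\psi_1,\psi_2,0),
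\]
and let $\bm w_h:=\bm v$ on the other triangles. On $T$, the function $\dist(\cdot,\partial T)$ is the minimum of three affine functions. Hence $\psi_i$ is affine on each of finitely many polygons, vanishes on $\partial T$, and has gradient equal to $\pm e_i$ or to one of the three inner unit normals of $T$. It follows that $\bm w_h$ is piecewise affine, and that $\nabla\bm w_h$ takes its values in a finite set $\mathcal F$ \emph{independent of $h$}.

For each $\bm F\in\mathcal F$, the upper $2\times2$ minor of $\bm F+t\bm E$ is a monic quadratic polynomial in $t$. So for all but finitely many $t$,
\[
M:=\max_{\bm F\in\mathcal F}\Phi(\bm F+t\bm E)<+\infty.
\]
On $\Omega\setminus B$ the gradient $\nabla\bm v$ takes finitely many values, all of rank two. We can therefore fix such a $t\in(0,1)$ with
\[
|t\bm E|\le\delta,\qquad\int_{\Omega\setminus B}\Phi(\nabla\bm v+t\bm E)\dif x\le\int_{\Omega\setminus B}\Phi(\nabla\bm v)\dif x+\frac\delta2.
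\]
Set $\bm u(x):=\bm w_h(x)+t\bm Ex$. Then $\nabla\bm u=\nabla\bm v+t\bm E$ on $\Omega\setminus B$, which gives~\eqref{eq:close}.

At almost every point of a bad triangle $T$ with $\dist(x,\partial T)>h$,
\[
\nabla\bm u=\bm F_T+t\bm E+(2+|\bm F_T|)(\pm\bm e_1|\pm\bm e_2).
\]
Thus $|\nabla\bm u\,\xi|\ge(2-t)|\xi|\ge|\xi|$ for all $\xi\in\RR^2$. Consequently $J(\nabla\bm u)\ge1$ and $\Phi(\nabla\bm u)\le C(1+|\bm F_T|^p)$ at these points. The rest of $B$ has measure $O(h)$, and there $\Phi(\nabla\bm u)\le M$. Since $M$ does not depend on $h$, \eqref{eq:energy} holds for small $h$.
\end{proof}

\subsection{Piecewise affine generation}\label{sec:pa}

\begin{proof}[Proof of Theorem~\ref{thm:gym}]
Let $I:=\int_\Omega\pair{\nu_x,\Phi}\dif x$, take $\{\bm v^k\}$ from Lemma~\ref{lem:start}, and put $\Phi_j(\bm F):=|\bm F|^p+\min\{J(\bm F)^{-q},j\}$. For fixed $j$, Theorem~\ref{thm:fund}(iii) gives $\lim_k\int_\Omega\Phi_j(\nabla\bm v^k)\dif x\le I$. After passing to a subsequence and relabelling, we may thus assume that
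\[
\int_\Omega\Phi_k(\nabla\bm v^k)\dif x\le I+\frac1k.
\]
Declare a triangle of $\bm v^k$ bad if $J(\nabla\bm v^k)^{-q}>k$ on it, and let $B_k$ be the corresponding subset of $\Omega$. Then $|B_k|\le(I+1)/k$, and $\Phi(\nabla\bm v^k)=\Phi_k(\nabla\bm v^k)$ outside $B_k$. Lemma~\ref{lem:replace} with $\delta=1/k$ yields maps $\bm u^k$ with
\[
\int_\Omega\Phi(\nabla\bm u^k)\dif x\le I+\frac2k+C\int_{B_k}(1+|\nabla\bm v^k|^p)\dif x.
\]
The right-hand side is finite, and it tends to $I$ because $\{|\nabla\bm v^k|^p\}$ is equiintegrable. By~\eqref{eq:close}, $\nabla\bm u^k-\nabla\bm v^k\to0$ in measure, so $\{\nabla\bm u^k\}$ generates $\nu$. Theorem~\ref{thm:fund}(iii) supplies the matching lower bound, whence $\int_\Omega\Phi(\nabla\bm u^k)\dif x\to I$.

Finally, subtracting the corresponding limit for the bounded continuous function $\min\{\Phi,L\}$ gives
\[
\lim_{k\to\infty}\int_\Omega(\Phi(\nabla\bm u^k)-L)^+\dif x=\int_\Omega\pair{\nu_x,(\Phi-L)^+}\dif x.
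\]
The right-hand side tends to zero as $L\to\infty$. Since each $\Phi(\nabla\bm u^k)$ is integrable, the sequence is equiintegrable.
\end{proof}

\begin{remark}
The extra dimension of the target played no role. With simplices in place of triangles and $n$ sawteeth in place of two, the same proof gives Theorem~\ref{thm:gym} for maps from $\RR^n$ to $\RR^m$ whenever $m\ge n$. For $m=n$ one has $J=|\det|$, and the sign of the determinant is not controlled.
\end{remark}

\subsection{Smooth generation}
Here \emph{periodic} means $2\pi$-periodic in each variable. The smooth substitute for the sawtooth is a periodic immersion, that is, an immersed torus. We also need to be able to switch it off without losing rank.

\begin{lemma}\label{lem:torus}
There is a smooth periodic map $\bm\theta:\RR^2\to\RR^3$ with the following properties.
\begin{enumerate}[(i)]
\item $|\nabla\bm\theta(y)\,\xi|\ge|\xi|$ for all $y,\xi\in\RR^2$.
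\item If $\bm F\in\RR^{3\times2}$ has rank two and $\lambda$ is large enough, depending on $\bm F$, then there are periodic maps $\bm\Psi_r(y)$, smooth in $(r,y)\in[0,1]\times\RR^2$, such that $\bm\Psi_0=\lambda\bm\theta$, $\bm\Psi_1=0$, and $\bm F+\nabla\bm\Psi_r(y)$ has rank two for all $r$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: From the plane to a torus.} For $\alpha\ge0$, define real functions $a,b$ and a real number $\tau(\alpha)$ by
\[
a(t)+ib(t):=\int_0^te^{i\alpha\cos\sigma}\dif\sigma,\qquad\tau(\alpha):=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha\cos\sigma}\dif\sigma.
\]
Then $a(t)-\tau(\alpha)t$ and $b(t)$ are periodic, and $|b|\le\pi$. The function $\tau$ is the Bessel function of order zero. It satisfies $\tau(0)=1$, and its first positive zero is $\alpha_*\approx2.405$. Let $0\le\alpha\le\alpha_*$, so that $\tau(\alpha)\ge0$. The vectors
\[
\bm t:=a'(y_1)\bm e_1+b'(y_1)\bm e_3,\qquad\bm e_2,\qquad\bm n:=-b'(y_1)\bm e_1+a'(y_1)\bm e_3
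\]
are orthonormal, and $\partial_1\bm n=(\alpha\sin y_1)\bm t$. We sweep a small copy of the curve $(a,b)$ along the curve itself:
\[
\bm X_\alpha(y):=a(y_1)\bm e_1+b(y_1)\bm e_3+\tfrac1{10}\bigl(a(10y_2)\bm e_2+b(10y_2)\bm n\bigr).
\]
The partial derivatives
\[
\partial_1\bm X_\alpha=\bigl(1+\tfrac{\alpha}{10}\,b(10y_2)\sin y_1\bigr)\bm t,\qquad\partial_2\bm X_\alpha=a'(10y_2)\bm e_2+b'(10y_2)\bm n
\]
are orthogonal, and they never vanish because $\pi\alpha_*<10$. So each $\bm X_\alpha$ is an immersion. The map $\bm\theta_\alpha(y):=\bm X_\alpha(y)-\tau(\alpha)\bm Ey$ is periodic, $\bm\theta_0=0$, and $\bm\theta_{\alpha_*}=\bm X_{\alpha_*}$. Any large multiple of $\bm\theta_{\alpha_*}$ therefore satisfies (i). Since (ii) is unaffected by positive multiples, it remains to prove (ii) for $\bm\theta_{\alpha_*}$.

\textbf{Step 2: Adapting to $\bm F$.} Write $\bm F=\bm L\bm E$ with $\bm L\in\mathrm{GL}^+(3)$. This group is connected, so we can choose smooth paths $\bm L_r\in\mathrm{GL}^+(3)$ and $\alpha(r)\in[0,\alpha_*]$ with
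\[
\bm L_0=\bm I,\qquad\bm L_r=\bm L\ \text{ for }r\ge\tfrac12,\qquad\alpha(r)=\alpha_*\ \text{ for }r\le\tfrac12,\qquad\alpha(1)=0.
\]
Put $\tau_r:=\tau(\alpha(r))$. For every $r$, either $\tau_r=0$ or $\bm L_r=\bm L$, and so $\tau_r\bm F=\tau_r\bm L_r\bm E$. The maps
\[
\bm\Psi_r:=(\tau_r+\lambda^{-1})^{-1}\bm L_r\bm\theta_{\alpha(r)}
\]
have the required endpoints, and
\[
(\tau_r+\lambda^{-1})(\bm F+\nabla\bm\Psi_r)=\bm L_r\nabla\bm X_{\alpha(r)}+\lambda^{-1}\bm F.
\]
The first term on the right ranges over a compact set of matrices of rank two. Hence the sum has rank two when $\lambda$ is large.
\end{proof}

\begin{lemma}\label{lem:replace-smooth}
Lemma~\ref{lem:replace} also holds with $\bm u\in C^\infty(\bar\Omega,\RR^3)$ and $J(\nabla\bm u)>0$ on $\bar\Omega$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:torus}(i),
\begin{equation}\label{eq:dominate}
J(\bm A+\ell\,\nabla\bm\theta(y))\ge1\qquad\text{whenever }\ell\ge1+|\bm A|.
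\end{equation}
Let $R:=\max_T|\bm F_T|$. Fix $\lambda\ge1+R$ so large that Lemma~\ref{lem:torus}(ii) provides a family $\bm\Psi^T_r$ for $\bm F_T$ on every triangle that is not bad. On a bad triangle, set
\[
\bm\Psi^T_r:=\bigl((1-r)\lambda+r(1+|\bm F_T|)\bigr)\bm\theta.
\]
Thus $\bm\Psi^T_0=\lambda\bm\theta$ for every $T$. The sets
\[
K_1:=\{\bm A+\lambda\nabla\bm\theta(y):|\bm A|\le R,\ y\in\RR^2\},\qquad K_2:=\bigcup_T\{\bm F_T+\nabla\bm\Psi^T_r(y):r\in[0,1],\ y\in\RR^2\}
\]
are compact, and they consist of matrices of rank two by~\eqref{eq:dominate} and Lemma~\ref{lem:torus}(ii). Hence $\Phi\le M<+\infty$ on a neighborhood of $K_1\cup K_2$.

Let $d$ be the distance to the union of the edges of the triangulation. For small $\eta>0$, the mollification $\bm v_\eta$ of $\bm v$ at scale $\eta$ is smooth near $\bar\Omega$. It satisfies $|\nabla\bm v_\eta|\le R$, and $\nabla\bm v_\eta=\nabla\bm v$ where $d>\eta$. Choose a smooth $\chi:\RR^2\to[0,1]$ equal to $0$ on $\{d\le\eta\}$ and to $1$ on $\{d\ge2\eta\}$, and define
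\[
\bm u(x):=\bm v_\eta(x)+\frac1N\bm\Psi^T_{\chi(x)}(Nx)\qquad\text{for }x\in T.
\]
On $\{d<\eta\}$ this formula does not depend on $T$, so $\bm u$ is smooth. For fixed $\eta$ we have, uniformly on $\bar\Omega$,
\[
\nabla\bm u(x)=\nabla\bm v_\eta(x)+(\nabla\bm\Psi^T_{\chi(x)})(Nx)+O(1/N).
\]
The sum of the first two terms lies in $K_1$ where $d\le\eta$, and in $K_2$ elsewhere. Choosing $N=N(\eta)$ large, we get $\Phi(\nabla\bm u)\le M$ on $\bar\Omega$. In particular, $J(\nabla\bm u)>0$ there.

On $\{d>2\eta\}$ we have exactly $\nabla\bm u=\bm F_T$ if $T$ is not bad, and $\nabla\bm u=\bm F_T+(1+|\bm F_T|)\nabla\bm\theta(Nx)$ if it is. In the second case $\Phi(\nabla\bm u)\le C(1+|\bm F_T|^p)$ by~\eqref{eq:dominate}. The set $\{d\le2\eta\}$ has measure $O(\eta)$ and $M$ does not depend on $\eta$, so~\eqref{eq:close} and~\eqref{eq:energy} hold for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
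Use Lemma~\ref{lem:replace-smooth} instead of Lemma~\ref{lem:replace} in the proof of Theorem~\ref{thm:gym}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gc}}\label{sec:gamma}
With Proposition~\ref{prop:smooth} available, the argument follows the usual lines; compare~\cite{FP,AHM08,NPS}. We include the details.

\subsection{Growth bounds}

\begin{lemma}\label{lem:growth}
$W_0$ is a Carath\'eodory function, and $c'\Phi-C'\le W_0(x',\cdot)\le C'(\Phi+1)$ for some $c',C'>0$.
\end{lemma}
\begin{proof}
Write $J=J(\bar{\bm F})$. If $J=0$, both $W_0$ and $\Phi$ are infinite. Otherwise let $\rho:=J^{-s/(p+s)}$, so that $\rho^p=(J\rho)^{-s}=J^{-q}$. We have $\det(\bar{\bm F}|\bm z)\le J|\bm z|$, with equality when $\bm z$ is a positively oriented normal. The normal of length $\rho$ gives the upper bound in view of~\eqref{eq:H}. For the lower bound, any $\bm z$ with $\det(\bar{\bm F}|\bm z)>0$ satisfies $|\bm z|^p\ge J^{-q}$ if $|\bm z|\ge\rho$, and $\det(\bar{\bm F}|\bm z)^{-s}\ge J^{-q}$ if $|\bm z|\le\rho$.

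The infimum defining $W_0$ may be taken over $\bm z\in\mathbb Q^3$, so $W_0$ is measurable in $x'$ and upper semicontinuous in $\bar{\bm F}$. It is lower semicontinuous in $\bar{\bm F}$ because, by~\eqref{eq:H}, almost minimizing vectors $\bm z$ stay bounded along any sequence on which $W_0$ is bounded.
\end{proof}

\subsection{Compactness and lower bound}\label{sec:compactness}

\begin{proof}[Proof of Theorem~\ref{thm:gc}(i) and (ii)]
Suppose $\sup_n\mathcal E_{\e_n}[\mu_n]<+\infty$, and write $\mu_n=\delta_{\nabla_{\e_n}\bm f_n}$ with $\bm f_n$ of mean zero. By~\eqref{eq:H}, $\{\nabla_{\e_n}\bm f_n\}$ is bounded in $L^p$, so $\partial_3\bm f_n\to0$ in $L^p$. Along a subsequence, $\{\nabla_{\e_n}\bm f_n\}$ generates a Young measure $\mu$, and $\bm f_n\rightharpoonup\bm u$ in $W^{1,p}$ with $\bm u=\bm u(x')$. Theorem~\ref{thm:fund}(iii), applied to $g(x')\phi(\mathsf P\bm F)$ with nonnegative $g\in L^1(\Omega)$ and $\phi\in C_c(\RR^{3\times2})$, shows that $\mathsf R\mu_n\weakstar\mathsf R\mu$. Applied to $W_0(x',\mathsf P\bm F)\le W(x',\bm F)$, it gives
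\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\mathcal E_{\e_n}[\mu_n]\ge\int_\Omega\pair{(\mathsf R\mu)_{x'},W_0(x',\cdot)}\dif x'.
\end{equation}
By Lemma~\ref{lem:growth}, $\mathsf R\mu$ integrates $\Phi$.

We check that $\mathsf R\mu\in\GY$. The unscaled gradients $\nabla\bm f_n$ generate the image of $\mu$ under $\bm F\mapsto(\mathsf P\bm F|\bm 0)$. This image is therefore a gradient Young measure on $\Omega_1$, with barycenter $(\nabla\bm u|\bm 0)$. If $g$ is quasiconvex on $\RR^{3\times2}$, then $g\circ\mathsf P$ is quasiconvex on $\RR^{3\times3}$, since the horizontal slices of a test function on the cube are test functions on the square. By Theorem~\ref{thm:KP}, for a.e.\ $x\in\Omega_1$,
\[
\pair{\mu_x,g\circ\mathsf P}\ge g(\nabla\bm u(x'))\qquad\text{for all quasiconvex $g$ of $p$-growth}.
\]
Integrating in $x_3$, we see that $\mathsf R\mu$ has barycenter $\nabla\bm u$ and satisfies the conditions of Theorem~\ref{thm:KP} on $\Omega$. This proves (i).

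For (ii), we may assume that the liminf is finite and pass to a subsequence that attains it. The argument above then gives $\nu=\mathsf R\mu\in\JY$, and~\eqref{eq:liminf} is the desired inequality.
\end{proof}

\subsection{Recovery sequence}

\begin{proof}[Proof of Theorem~\ref{thm:gc}(iii)]
If $\nu\notin\JY$, take every $\mu_n$ to be the image of $\nu$ under $\bar{\bm F}\mapsto(\bar{\bm F}|\bm 0)$, constant in $x_3$. Otherwise take $\{\bm u^k\}$ from Proposition~\ref{prop:smooth}. By Lemma~\ref{lem:growth} and Theorem~\ref{thm:fund}(iii),
\[
I_k:=\int_\Omega W_0(x',\nabla\bm u^k)\dif x'\to\mathcal E_0[\nu].
\]

Fix $k$. The vectors $\bm z$ with $\det(\nabla\bm u^k(x')|\bm z)>0$ are exactly those of the form
\[
\bm z(x',\beta):=\beta_1\partial_1\bm u^k+\beta_2\partial_2\bm u^k+e^{\beta_3}\,\partial_1\bm u^k\times\partial_2\bm u^k,\qquad\beta\in\RR^3.
\]
Let $G(x',\beta):=W(x',(\nabla\bm u^k|\bm z(x',\beta)))$. This is a Carath\'eodory function with $\inf_\beta G(x',\beta)=W_0(x',\nabla\bm u^k)$, and by~\eqref{eq:H} it is bounded when $\beta$ is bounded. If $\{\beta^j\}$ enumerates $\mathbb Q^3$, the bounded functions $\min_{j\le m}G(\cdot,\beta^j)$ decrease to $W_0(\cdot,\nabla\bm u^k)$ as $m\to\infty$. Hence some measurable $\beta(\cdot)$ with finitely many values satisfies
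\[
\int_\Omega G(x',\beta(x'))\dif x'<I_k+\frac1k.
\]
By mollification and dominated convergence, the same strict inequality holds for some $\beta\in C^\infty(\bar\Omega,\RR^3)$. Put $\bm b^k(x'):=\bm z(x',\beta(x'))$ and $\bm f^k_n(x):=\bm u^k(x')+\e_nx_3\bm b^k(x')$. As $n\to\infty$,
\[
\nabla_{\e_n}\bm f^k_n=(\nabla\bm u^k+\e_nx_3\nabla\bm b^k\,|\,\bm b^k)\to(\nabla\bm u^k|\bm b^k)\quad\text{uniformly},
\]
and the determinant of the limit has a positive minimum on $\bar\Omega$. By~\eqref{eq:H} and dominated convergence, there are $n_1<n_2<\cdots$ such that for $n\ge n_k$,
\[
\mathcal E_{\e_n}[\delta_{\nabla_{\e_n}\bm f^k_n}]\le I_k+\frac1k,\qquad\e_n\|\nabla\bm b^k\|_{L^\infty}\le\frac1k.
\]
Set $\mu_n:=\delta_{\nabla_{\e_n}\bm f^k_n}$ for $n_k\le n<n_{k+1}$, and choose $\mu_n$ arbitrarily for $n<n_1$. The first inequality gives $\limsup_n\mathcal E_{\e_n}[\mu_n]\le\mathcal E_0[\nu]$. The second gives $|\mathsf P\nabla_{\e_n}\bm f^k_n-\nabla\bm u^k|\le1/k$. Since test functions in $C_c(\RR^{3\times2})$ are uniformly continuous and $\{\nabla\bm u^k\}$ generates $\nu$, it follows that $\mathsf R\mu_n\weakstar\nu$.
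\end{proof}

\section*{AI disclosure}
The proofs and the text of this note were produced by an AI model. Statements and ideas taken from earlier work are attributed in the text.

\end{document}
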